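\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nL}[2]{\|#2\|_{L^{#1}(\Omega)}}

\title{Boundedness and stabilization in chemotaxis-consumption systems with arbitrarily weak logistic damping and tensor-valued sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

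\begin{abstract}
\noindent We study the no-flux problem for
\[
 u_t=\Delta u-\na\cdot\big(uS(x,u,v)\na v\big)+f(u),\qquad v_t=\Delta v-ug(v)
\]
in smooth bounded domains of $\R^N$, where $S$ is any smooth bounded matrix-valued function and the initial data may be arbitrarily large.

For $f(u)=\kappa u-\mu u^2$ we prove that classical solutions are global and bounded for every $\mu>0$ and in every dimension. This answers a question of Lankeit and Wang. Even subquadratic damping of the order $u^2/(\ln\ln u)^\gamma$, $\gamma<1$, is sufficient. In the logistic case with $\kappa>0$, nontrivial solutions tend to $(\frac\kappa\mu,0)$. In two dimensions we obtain global bounded classical solutions also for $f\equiv0$.
\end{abstract}

\section{Introduction}

Many bacteria steer their motion by the gradient of a substance which they use up at the same time. If they also proliferate and compete, their density $u$ and the concentration $v$ of the substance can be modelled by
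\begin{equation}\label{proto}
 u_t=\Delta u-\chi\na\cdot(u\na v)+\kappa u-\mu u^2,\qquad v_t=\Delta v-uv,
\end{equation}
posed with homogeneous Neumann conditions in a smooth bounded domain $\Om\subset\R^N$. We refer to \cite{LW_survey} for a survey of such models.

In Keller--Segel systems, where the signal is produced, weak damping need not prevent blow-up. For a parabolic-elliptic variant in dimension $N\ge5$, blow-up occurs even in the presence of $-\mu u^2$ if $\mu$ is small \cite{fuest}, whereas in the plane slightly subquadratic damping is known to suffice \cite{xiang}. In \eqref{proto} the signal is bounded by the maximum principle. For $N\ge3$, this bound has mostly been exploited under a smallness condition. Global bounded solutions exist if $\chi\nL\infty{v(\cdot,0)}$ is small (\cite{tao} for $\kappa=\mu=0$, and \cite{WKK}). Lankeit and Wang \cite[Theorem 1.1]{LankeitWang} obtained them for $\mu$ above a threshold that grows with $\chi\nL\infty{v(\cdot,0)}$. For smaller $\mu>0$ they constructed weak solutions and asked whether blow-up can occur \cite[Remark 1.1]{LankeitWang}. Hassan, Shen and Zhang \cite{HSZ} relaxed the conditions to $|\chi|\,\|v(\cdot,0)\|_{L^\infty}<\max\{C_N\mu,\sqrt{2/N}\}$, and they too list the unconditional statement as open.

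The source-free attractive case was settled very recently. Shi, Wang and Yang \cite{SWY2} proved global classical solvability of \eqref{proto} for $\chi=1$, $\kappa=\mu=0$ and large data in any dimension, building on their work on the chemotaxis--Stokes system in $\R^3$ \cite{SWY1}. The paper \cite{SWY1} also treats the term $-\mu u^2$ as a perturbation, on a given interval $[0,T]$ and for $\mu\le\mu_T$. These proofs rest on a cancellation between the evolution of $u\ln u$ and that of $|\na v|^2/(1+v)$, which uses that the sensitivity is a positive scalar.

This cancellation is lost for repulsive taxis, and in general for the matrix-valued sensitivities that describe bacteria swimming near surfaces \cite{XueOthmer}. The latter lead to the problem
\begin{equation}\label{sys}
\begin{cases}
 u_t=\Delta u-\na\cdot\big(uS(x,u,v)\na v\big)+f(u), & x\in\Om,\ t>0,\\
 v_t=\Delta v-ug(v), & x\in\Om,\ t>0,\\
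 \big(\na u-uS(x,u,v)\na v\big)\cdot\nu=\partial_\nu v=0, & x\in\partial\Om,\ t>0,\\
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Om.
\end{cases}
\end{equation}
For $f\equiv0$, classical solutions of \eqref{sys} exist globally in the plane if $v_0$ is small \cite{LSWX}. For large data there are generalized solutions \cite{win_tensor}, which in the plane become smooth after some time \cite{win_rot}. To our knowledge, blow-up before that time has not been excluded even for $N=2$. (For planar systems of Keller--Segel type with tensor-valued sensitivities, see \cite{AhnHwang,KSNS2D}.)

The purpose of this article is to exclude blow-up in \eqref{sys} without any smallness condition and without any structural condition on $S$. We assume throughout that
\begin{equation}\label{hyp}
\begin{cases}
 S\in C^2(\Ombar\times[0,\infty)^2;\R^{N\times N}),\quad |S(x,u,v)|\le S_0(v)\ \text{ with a nondecreasing } S_0,\\
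 f,g\in C^1([0,\infty)),\quad f(0)\ge0,\quad g\ge0,\quad g(0)=0,\\
 0\le u_0\in C^0(\Ombar),\quad 0\le v_0\in W^{1,\infty}(\Om).
\end{cases}
\end{equation}

\medskip
\noindent\textbf{Why should the size of $\mu$ be irrelevant?}
The scaling $(u,v)\mapsto(r^2u(rx,r^2t),v(rx,r^2t))$ changes neither $\chi$ nor $\mu$ nor the supremum of $v$. Estimates that use only this supremum therefore lead to conditions relating the three quantities. But $v$ is also a subsolution of the heat equation. Hence the scaled energies of $\na v$ in a parabolic region below any given point are \emph{summable} over the dyadic scales, and at some scale the energy must be small compared with $\mu$. We use the damping only to turn this into a bound for $u$, and for that purpose any $\mu>0$ will do. Since the argument is quantitative, the damping coefficient may even decay slowly as $u\to\infty$.

Our first main result reads as follows.

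\begin{thm}\label{thm:main}
Let $N\in\mathbb N$, let $\Om\subset\R^N$ be a smooth bounded domain, and assume \eqref{hyp}. Suppose that there are $a\ge0$, $b>0$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{sublog}
 f(s)\le a-\frac{b\,s^2}{\big(\ln\ln(s+e^e)\big)^{\gamma}}\qquad\text{for all } s\ge0.
\end{equation}
Then \eqref{sys} has a global classical solution, unique in the class \eqref{class} below, and
\begin{equation}\label{bounded}
 \sup_{t>0}\Big(\nL\infty{u(\cdot,t)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\Big)<\infty .
\end{equation}
\end{thm}

In particular, the largeness condition in \cite[Theorem 1.1]{LankeitWang} can be dropped, and so can the sign condition on $\chi$.

\begin{cor}\label{cor:proto}
Let $N\in\mathbb N$, $\chi\in\R$, $\kappa\in\R$, and let $\Om$, $u_0$, $v_0$ be as above. For every $\mu>0$, the Neumann problem for \eqref{proto} has a global classical solution satisfying \eqref{bounded}. Moreover, there is $C>0$, independent of $\mu$, such that
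\[
 \|u\|_{L^\infty(\Om\times(0,\infty))}\le\exp\exp\Big(\frac{C\ln^2\mu}{\mu}\Big)\qquad\text{for all }\mu\in(0,\tfrac12].
\]
\end{cor}

Once boundedness is known, the large time behaviour can be identified. For \eqref{proto} with $\chi>0$ this step is \cite[Theorem 1.2]{LankeitWang}, and the argument carries over to \eqref{sys}.

\begin{thm}\label{thm:stab}
In Theorem \ref{thm:main}, let $f(s)=\kappa s-\mu s^2$ with $\kappa,\mu>0$, let $g>0$ on $(0,\infty)$, and let $u_0\not\equiv0$. Then $u(\cdot,t)\to\frac\kappa\mu$ and $v(\cdot,t)\to0$ in $L^\infty(\Om)$ as $t\to\infty$.
\end{thm}

\noindent\textbf{No damping is needed in the plane.}
For $N=2$ a different argument applies. It shows that a concentrating solution leaves a fixed amount of mass behind at each scale through which it passes.

\begin{thm}\label{thm:2d}
Let $\Om\subset\R^2$ be a smooth bounded domain, assume \eqref{hyp}, and suppose that for some $K>0$
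\begin{equation}\label{f2d}
 -Ks(1+s)\le f(s)\le Ks\qquad\text{for all } s\ge0.
\end{equation}
Then \eqref{sys} has a global classical solution, unique in the class \eqref{class}. It satisfies \eqref{bounded} whenever $\io u(\cdot,t)$ is bounded. This is the case for $f\equiv0$, and for $f(s)=\kappa s-\mu s^\alpha$ with $\kappa\in\R$, $\mu>0$, $\alpha\in(1,2]$.
\end{thm}

\begin{remark}
We do not know whether blow-up is possible for $N\ge3$, $f\equiv0$ and general $S$. Our theorems do not contain the result of \cite{SWY2} for $N\ge3$, and they do not use it.
\end{remark}

\begin{remark}
Several ingredients have precedents. In \cite{SWY1,SWY2}, finiteness of a heat potential of the signal equation at a prospective singular point is combined with an $\eps$-regularity criterion in the spirit of \cite{CKN}. Section \ref{sec:bounded} shares this general scheme, but it uses neither an entropy inequality nor compactness. Exponential weights were employed for \eqref{proto} in \cite{HSZ}. The estimate for $\na\ln(1+u)$, on which Section \ref{sec:2d} builds, stems from \cite{win_tensor,win_rot}, and the use of a logarithm to propagate positivity goes back to Moser \cite{moser}.
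\end{remark}

\noindent\textbf{Plan of the paper.}
Section \ref{sec:prelim} collects facts on the heat kernel and on exponential weights, and Section \ref{sec:local} contains the local theory and the basic estimates for $v$. In Section \ref{sec:bounded} we select a scale at which $\na v$ is small, carry the smallness forward in time and then down to all finer scales, and deduce Theorem \ref{thm:main}. Theorems \ref{thm:stab} and \ref{thm:2d} are proved in Sections \ref{sec:stab} and \ref{sec:2d}.

\medskip
\noindent\textbf{Notation.}
We write $u(t)$ for $u(\cdot,t)$ and set $M:=\nL\infty{v_0}$. The letters $C$ and $c$ denote positive constants that may change from line to line. Their admissible dependencies are specified in each section.

\section{General preliminaries}\label{sec:prelim}

The statements of this section do not involve \eqref{sys}. Constants depend only on $\Om$ and on the exponents that occur, unless indicated otherwise.

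Let $G(x,y,t)$ be the kernel of the Neumann heat semigroup $(e^{t\Delta})_{t\ge0}$ in $\Om$. It is positive and symmetric in $(x,y)$, and $\io G(x,y,t)\,dy=1$. There is $c_0>0$ such that, with $\Gamma(z,t):=t^{-N/2}e^{-|z|^2/(c_0t)}$,
\begin{align}
 G(x,y,t)+\sqrt t\,|\na_xG(x,y,t)|+t\,|\Delta_xG(x,y,t)|&\le c_0\,\Gamma(x-y,t),\label{Gup}\\
 G(x,y,t)&\ge c_0^{-1}t^{-N/2}e^{-c_0|x-y|^2/t}\label{Glow}
\end{align}
for all $x,y\in\Ombar$ and $t\in(0,1]$. See \cite{EI} for \eqref{Gup} and \cite{CK} for \eqref{Glow}.

For $x_0\in\Ombar$ and $r>0$ we put
\[
 \omega_r(x):=e^{-|x-x_0|/r}.
\]
No constant will depend on $x_0$. The weight $\omega_r$ increases with $r$, and we have $\omega_{2r}^2=\omega_r$ and $\io\omega_r\le Cr^N$. With $\widetilde\Gamma(z,t):=e^{|z|/\sqrt t}\,\Gamma(z,t)$, the triangle inequality gives
\begin{equation}\label{shift}
 \omega_r(x)\,\Gamma(x-y,t)\le\widetilde\Gamma(x-y,t)\,\omega_r(y)\qquad\text{if } 0<t\le r^2,
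\end{equation}
and by scaling,
\begin{equation}\label{Gnorm}
 \|\widetilde\Gamma(\cdot,t)\|_{L^p(\R^N)}=Ct^{-\frac N2(1-\frac1p)}\qquad\text{for } p\in[1,\infty].
\end{equation}
Taking $x=x_0$ in \eqref{shift}, we see that every nonnegative $h\in C^0(\Ombar)$ satisfies
\begin{equation}\label{point}
 (e^{t\Delta}h)(x_0)\le Ct^{-N/2}\io h\,\omega_r\qquad\text{if } 0<t\le r^2\le1 .
\end{equation}

As a test function we use a smoothed version of $\omega_r$.

\begin{lem}\label{lem:zeta}
For $r\in(0,1]$, the function $\zeta_r:=e^{r^2\Delta}\omega_r$ satisfies $\partial_\nu\zeta_r=0$ on $\partial\Om$ and
\[
 c\,\omega_r\le\zeta_r\le C\omega_r,\qquad r|\na\zeta_r|+r^2|\Delta\zeta_r|\le C\zeta_r\qquad\text{in }\Om .
\]
\end{lem}
\begin{proof}
By \eqref{Gup}, by \eqref{shift} with $x$ and $y$ interchanged, and by \eqref{Gnorm}, we have $\zeta_r+r|\na\zeta_r|+r^2|\Delta\zeta_r|\le C\omega_r$. Jensen's inequality and \eqref{Gup} yield
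\[
 \frac{\zeta_r(x)}{\omega_r(x)}\ge\io G(x,y,r^2)e^{-|x-y|/r}dy\ge\exp\Big(-\io G(x,y,r^2)\frac{|x-y|}{r}\,dy\Big)\ge c.\qedhere
\]
\end{proof}

The variation-of-constants formulae for $u$ and $\na v$ both lead to the potential
\[
 (\cP_{t_0}h)(x,t):=\int_{t_0}^t\io(t-s)^{-1/2}\,\Gamma(x-y,t-s)\,h(y,s)\,dy\,ds ,
\]
which we now estimate scale by scale.

\begin{lem}\label{lem:potential}
Let $1\le q\le p<\infty$ with $\frac1q-\frac1p<\frac1{N+2}$. For $T\in\R$ and $r>0$ let $r_j:=2^{-j}r$, $I_j:=(T-r_j^2,T)$, $t_0:=T-r_1^2$ and
\[
 [h]_{q,j}:=\Big(r_j^{-N-2}\int_{I_j}\io(h\,\omega_{r_j})^q\Big)^{1/q}.
\]
Then for all measurable $h\ge0$ on $\Om\times I_1$ and all $j\ge2$,
\[
 \Big(r_j^{-N-2}\int_{I_j}\io\big(\omega_{r_{j-1}}\cP_{t_0}h\big)^p\Big)^{1/p}\le Cr_j[h]_{q,j-1}+C\sum_{i=1}^{j-2}r_i[h]_{1,i}.
\]
\end{lem}
\begin{proof}
Let $t\in I_j$. We split the time integral in $\omega_{r_{j-1}}\cP_{t_0}h$ into the parts over $I_{j-1}$ and over $I_i\setminus I_{i+1}$, $1\le i\le j-2$.

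By \eqref{shift}, the first part is at most the space-time convolution of $h\,\omega_{r_{j-1}}\mathbf 1_{\Om\times I_{j-1}}$ with the kernel $\sigma^{-1/2}\widetilde\Gamma(z,\sigma)\mathbf 1_{\{0<\sigma<r_{j-1}^2\}}$. Let $\frac1k=1+\frac1p-\frac1q$. Then $k<\frac{N+2}{N+1}$, so by \eqref{Gnorm} the $L^k(\R^{N+1})$-norm of this kernel equals $Cr_j^{1+(N+2)(1/p-1/q)}$. Young's convolution inequality produces the term $Cr_j[h]_{q,j-1}$.

If $s\in I_i\setminus I_{i+1}$ with $i\le j-2$, then $\frac3{16}r_i^2\le t-s\le r_i^2$. Since $\omega_{r_{j-1}}\le\omega_{r_{j-2}}\omega_{r_i}$, it follows from \eqref{shift} and \eqref{Gnorm} that the corresponding part is at most
\[
 C\omega_{r_{j-2}}(x)\,r_i^{-N-1}\int_{I_i}\io h\,\omega_{r_i}=C\omega_{r_{j-2}}(x)\,r_i[h]_{1,i}.
\]
As $\int_{I_j}\io\omega_{r_{j-2}}^p\le Cr_j^{N+2}$, summation over $i$ completes the proof.
\end{proof}

In Section \ref{sec:2d} we need the following form of Trudinger's inequality.

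\begin{lem}\label{lem:trudinger}
Let $N=2$ and $R>0$. There is $C(R)>0$ such that $\io(e^\psi-1)^3\le C(R)\io\psi^2$ for all nonnegative $\psi$ with $\|\psi\|_{W^{1,2}(\Om)}\le R$.
\end{lem}
\begin{proof}
By \cite{ozawa}, $\|\psi\|_{L^q(\R^2)}\le C\sqrt q\,\|\na\psi\|_{L^2(\R^2)}^{1-2/q}\|\psi\|_{L^2(\R^2)}^{2/q}$ with $C$ independent of $q\in[2,\infty)$. Using an extension operator that is bounded in both $L^2$ and $W^{1,2}$, we obtain $\io\psi^q\le(C\sqrt q)^qR^{q-2}\io\psi^2$. Now $(e^\psi-1)^3\le\psi^3e^{3\psi}=\sum_{n\ge0}\frac{3^n}{n!}\psi^{n+3}$, and the series $\sum_{n\ge0}\frac{3^n}{n!}(C\sqrt{n+3})^{n+3}R^{n+1}$ converges.
\end{proof}

\section{Local existence and basic estimates}\label{sec:local}

From now on we assume \eqref{hyp}, and constants may also depend on $M$, $S_0(M)$ and $\max_{[0,M]}g$. We start with the standard local theory.

\begin{lem}\label{lem:local}
There are $\Tmax\in(0,\infty]$ and a unique classical solution of \eqref{sys} with
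\begin{equation}\label{class}
 u,v\in C^0(\Ombar\times[0,\Tmax))\cap C^{2,1}(\Ombar\times(0,\Tmax)),\qquad v\in L^\infty_{loc}([0,\Tmax);W^{1,\infty}(\Om)),
\end{equation}
such that $\nL\infty{u(t)}+\|v(t)\|_{W^{1,\infty}(\Om)}$ is unbounded if $\Tmax<\infty$. We have $u\ge0$ and $0\le v\le M$. Moreover,
\begin{equation}\label{T0}
 u\le\nL\infty{u_0}+1\qquad\text{in }\Om\times[0,T_0]
\end{equation}
for some $T_0\in(0,\min\{1,\Tmax\})$ that depends on $f$ only through a bound for its norm in $C^1([0,\nL\infty{u_0}+1])$.
\end{lem}
\begin{proof}
Because of the no-flux conditions, a solution in the class \eqref{class} satisfies
\begin{align}
 u(x,t)&=(e^{(t-t_0)\Delta}u(t_0))(x)+\int_{t_0}^t\io\Big(\na_yG\cdot uS\na v+Gf(u)\Big)dy\,ds,\label{duh1}\\
 v(x,t)&=(e^{(t-t_0)\Delta}v(t_0))(x)-\int_{t_0}^t\io G\,ug(v)\,dy\,ds\label{duh2}
\end{align}
for $0\le t_0<t$, where $G=G(x,y,t-s)$. Replace the arguments $u,v$ of $S,f,g$ by their positive parts. By \eqref{Gup}, for small $T_0$ the right-hand sides with $t_0=0$ define a contraction on the set of pairs of continuous functions on $\Ombar\times[0,T_0]$ with $|u|\le\nL\infty{u_0}+1$ and $\|v(t)\|_{W^{1,\infty}(\Om)}\le C\|v_0\|_{W^{1,\infty}(\Om)}+1$. This gives a unique maximal solution of the integral equations, together with \eqref{T0} and the extensibility criterion. It is a weak solution, and testing with $u_-$, $v_-$ and $(v-M)_+$ shows that $u\ge0$ and $0\le v\le M$.

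For positive times, $u$ and $v$ are H\"older continuous \cite[Theorem 1.3]{PV}, so $v\in C^{2+\alpha,1+\alpha/2}$ by \cite[Theorem IV.5.3]{LSU}. Then $uS\na v$ is H\"older continuous, whence $u\in C^{1+\alpha,(1+\alpha)/2}$ for some $\alpha\in(0,1)$ by \cite{lieberman}. Another application of \cite[Theorem IV.5.3]{LSU} gives $u\in C^{2+\alpha,1+\alpha/2}$.
\end{proof}

\begin{lem}\label{lem:duhamel}
If $0\le t_0<t<\Tmax$ and $t-t_0\le1$, then in $\Om$
\begin{align}
 u(t)&\le e^{(t-t_0)\Delta}u(t_0)+C\,\cP_{t_0}(u|\na v|)(t)+(t-t_0)\sup_{\Om\times(t_0,t)}f(u),\label{Du}\\
 |\na v(t)|&\le C(t-t_0)^{-1/2}+C\,(\cP_{t_0}u)(t).\label{Dv}
\end{align}
If $u$ is bounded in $\Om\times(0,\Tmax)$, then $\Tmax=\infty$ and \eqref{bounded} holds.
\end{lem}
\begin{proof}
The two inequalities follow from \eqref{duh1}, \eqref{duh2} and \eqref{Gup}. If $u$ is bounded, then \eqref{Dv} with $t_0=t-T_0$ bounds $\na v$ for $t\ge T_0$, and Lemma \ref{lem:local} applies.
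\end{proof}

The first estimate in the next lemma is the summability mentioned in the introduction.

\begin{lem}\label{lem:v}
Let $x_0\in\Ombar$ and $t\in(0,\Tmax)$. Then
\begin{equation}\label{dini}
 \int_0^t\io G(x_0,y,t-s)\,|\na v(y,s)|^2\,dy\,ds\le\frac{M^2}2,
\end{equation}
and for $r\in(0,1]$ with $r^2\le t$,
\begin{equation}\label{morreyv}
 \int_{t-r^2}^t\io|\na v|^2\omega_r\le Cr^N .
\end{equation}
\end{lem}
\begin{proof}
We have $(v^2)_t-\Delta v^2=-2|\na v|^2-2uvg(v)\le-2|\na v|^2$ and $\partial_\nu v^2=0$. Representing $v^2(x_0,t)\ge0$ by means of $G$ gives \eqref{dini}. Testing with $\zeta_r$ gives
\[
 \ddt\io v^2\zeta_r+2\io|\na v|^2\zeta_r\le\io v^2\Delta\zeta_r\le Cr^{N-2},
\]
and \eqref{morreyv} follows by integration.
\end{proof}

\section{Boundedness in arbitrary dimension}\label{sec:bounded}

In all lemmata of this section we assume that $a\ge0$, $\eta\in(0,1)$ and $T\in[T_0,\Tmax)$ are such that
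\begin{equation}\label{damp}
 f(u)\le\frac a\eta-\eta u^2\qquad\text{in }\Om\times(0,T).
\end{equation}
Constants may now also depend on $a$ and $T_0$, but \emph{not on $\eta$, $T$, $x_0$ or any radius}. We say that a statement holds \emph{for small $\eta$} if it holds for $\eta\le\eta_*$ with such a constant $\eta_*$. We fix
\[
 d:=2N+5,\qquad\delta:=\eta^{(N+2)d}.
\]
For $x_0\in\Ombar$ and $r^2\le T_0$ we consider the scale-invariant quantities
\[
 A(r):=\frac1{r^N}\int_{T-r^2}^T\io u\,\omega_r,\quad
 B(r):=\frac1{r^{N-2}}\int_{T-r^2}^T\io u^2\omega_r,\quad
 E(r):=\frac1{r^N}\int_{T-r^2}^T\io|\na v|^2\omega_r .
\]

The only testing procedure we apply to the first equation is a localized mass balance.

\begin{lem}\label{lem:mass}
Let $r\in(0,1]$. Then on $(0,T)$
\begin{equation}\label{mass}
 \ddt\io u\zeta_r+\frac\eta2\io u^2\zeta_r\le\frac C{r^2}\io u\zeta_r+\frac C{\eta r^2}\io|\na v|^2\zeta_r+\frac{Cr^N}\eta .
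\end{equation}
Moreover,
\begin{equation}\label{heatu}
 \nL\infty{e^{r^2\Delta}u(t)}\le\frac C{\eta r^2}\qquad\text{if } 2r^2\le t\le T,
\end{equation}
and if $2r^2\le T_0$, then
\begin{equation}\label{B}
 B(r)\le\frac C{\eta^2},\qquad B\Big(\frac r2\Big)\le\frac C\eta A(r)+\frac C{\eta^2}\big(E(r)+r^4\big).
\end{equation}
\end{lem}
\begin{proof}
The boundary conditions for $u$ and $\zeta_r$ give
\[
 \ddt\io u\zeta_r=\io u\Delta\zeta_r+\io uS\na v\cdot\na\zeta_r+\io f(u)\zeta_r .
\]
Thus \eqref{mass} follows from Lemma \ref{lem:zeta}, \eqref{damp} and Young's inequality.

Let $2r^2\le t\le T$. We multiply \eqref{mass} by $\theta^2$, where $\theta(s):=\min\{1,(s-t+2r^2)/r^2\}$, and integrate over $(t-2r^2,t)$. The terms that are linear in $u$ are controlled by $Cr^{-2}\theta u\le\frac\eta4\theta^2u^2+C\eta^{-1}r^{-4}$. With \eqref{morreyv} we obtain
\[
 \io u(t)\zeta_r+\frac\eta4\int_{t-r^2}^t\io u^2\zeta_r\le\frac C\eta r^{N-2}.
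\]
This proves the first part of \eqref{B}. Since $x_0$ is arbitrary, by \eqref{point} it also proves \eqref{heatu}. For the second part of \eqref{B}, multiply \eqref{mass} by $(s-T+r^2)/r^2$, integrate over $s\in(T-r^2,T)$ and use $\omega_{r/2}\le\omega_r$.
\end{proof}

Next we use \eqref{dini} to find a time interval on which $\na v$ is very small in a wide region. Let
\[
 \varrho(s):=\sqrt{\frac{T-s}\eta},\qquad Z(r):=\frac1{r^N}\int_{T-r^2/\delta^2}^{T-r^2}\io|\na v(y,s)|^2\,\omega_{\varrho(s)}(y)\,dy\,ds .
\]
For $r\in(0,\delta^2]$ we abbreviate $\ell:=r/\sqrt\eta$ and $R:=\ell/\delta$. On the time interval in $Z(r)$ we then have
\begin{equation}\label{radii}
 r\le\ell\le\varrho(s)\le R\le\eta\qquad\text{and}\qquad T-s\le R^2 .
\end{equation}

\begin{lem}\label{lem:scale}
For small $\eta$ there is $r\in(0,\delta^2]$ such that
\[
 Z(r)\le\delta^{N+4}\qquad\text{and}\qquad\ln\ln\frac1r\le\frac{C\ln^2\eta}\eta .
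\]
\end{lem}
\begin{proof}
Let $\Lambda:=2(3N+5)\eta^{-1/2}\ln\frac1\delta$ and $n:=\lceil\delta^{-2N-5}e^{c_0\Lambda^2}\rceil$. The $n$ intervals $(T-r^2/\delta^2,T-r^2)$ with $r\in\{\delta^2,\dots,\delta^{n+1}\}$ are disjoint, and for small $\eta$ they lie in $(0,T)$. By \eqref{dini}, one of these values of $r$ satisfies
\[
 \int_{T-r^2/\delta^2}^{T-r^2}\io G(x_0,y,T-s)|\na v|^2\le\frac{M^2}{2n}.
\]
Where $|y-x_0|\le\Lambda\sqrt{T-s}$, \eqref{Glow} gives $G(x_0,y,T-s)\ge c_0^{-1}(\delta/r)^Ne^{-c_0\Lambda^2}$. This region therefore contributes at most $C\delta^{-N}e^{c_0\Lambda^2}/n\le C\delta^{N+5}$ to $Z(r)$.

In the remaining region,
\[
 \omega_{\varrho(s)}=\omega_{2\varrho(s)}^2\le e^{-\Lambda\sqrt\eta/2}\,\omega_{2R}=\delta^{3N+5}\omega_{2R}.
\]
By \eqref{morreyv} with radius $2R$, and because $R\le r/\delta^2$, its contribution is at most $C\delta^{3N+5}(R/r)^N\le C\delta^{N+5}$. Hence $Z(r)\le\delta^{N+4}$ for small $\eta$. Finally, $\ln\ln\frac1r\le\ln(n+1)+\ln\ln\frac1\delta\le C\eta^{-1}\ln^2\eta$.
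\end{proof}

The quantity $Z(r)$ carries no information on the last stretch $(T-r^2,T)$. We bridge it by a Gronwall argument. The weight has the enlarged width $\ell$, which makes the growth rate independent of $\eta$.

\begin{lem}\label{lem:forward}
For small $\eta$, if $r\in(0,\delta^2]$ and $Z(r)\le\delta^{N+4}$, then $A(r)+E(r)\le\delta$.
\end{lem}
\begin{proof}
\emph{Step 1: a good initial time.} Let $t_0:=T-r^2/\delta^2$ and $J:=(T-2r^2,T-r^2)$. For $t\in J$ and small $\eta$ we have $\frac{r^2}{2\delta^2}\le t-t_0\le\frac{r^2}{\delta^2}\le\min\{1,\frac{t_0}2\}$. So \eqref{Du}, \eqref{damp} and \eqref{heatu} give
\[
 u(t)\le\frac{C\delta^2}{\eta r^2}+C\,\cP_{t_0}(u|\na v|)(t).
\]
We multiply by $\omega_\ell$ and integrate over $\Om\times J$. For $t_0<s<t$ we have $\ell\le\varrho(s)$ and $t-s\le\varrho(s)^2$, so that $\io\omega_\ell(x)\Gamma(x-y,t-s)\,dx\le C\omega_{\varrho(s)}(y)$ by \eqref{shift}. Also, $\int_{J\cap(s,\infty)}(t-s)^{-1/2}dt\le2r$. With \eqref{radii} and the Cauchy--Schwarz inequality we find that
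\begin{align*}
 \int_J\io u\,\omega_\ell&\le\frac{C\delta^2\ell^N}\eta+Cr\int_{t_0}^{T-r^2}\io u|\na v|\,\omega_{\varrho(s)}\\
 &\le\frac{C\delta^2\ell^N}\eta+Cr\big(R^{N-2}B(R)\big)^{1/2}\big(r^NZ(r)\big)^{1/2}.
\end{align*}
By \eqref{B} and $r\le R$, the last term is at most $C\eta^{-1}(Rr\delta)^{N/2}\delta^2\le C\eta^{-1}\ell^N\delta^2$. In addition, $\int_J\io|\na v|^2\omega_\ell\le r^NZ(r)\le\delta^2\ell^N$. Hence there is $t_1\in J$ with
\begin{equation}\label{t1}
 r^2\io\big(u(t_1)+|\na v(t_1)|^2\big)\zeta_\ell\le\frac{C\delta^2\ell^N}\eta .
\end{equation}

\emph{Step 2: propagation up to $T$.} On $(t_1,T)$ let $H(t):=e^{(t-t_1)\Delta}v(t_1)$ and $W:=H-v$. Then $W_t=\Delta W+ug(v)$, $W(t_1)=0$ and $|W|\le M$. Writing $\zeta=\zeta_\ell$ and using Lemma \ref{lem:zeta} and $\ell\ge r$, we obtain
\begin{align*}
 \ddt\io|\na H|^2\zeta&=-2\io\Delta H\,(\zeta\Delta H+\na\zeta\cdot\na H)\le\frac C{r^2}\io|\na H|^2\zeta,\\
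 \ddt\io W^2\zeta+2\io|\na W|^2\zeta&=\io W^2\Delta\zeta+2\io Wug(v)\zeta\le\frac C{r^2}\io W^2\zeta+C\io u\zeta .
\end{align*}
Since $\eta\ell^2=r^2$, \eqref{mass} with radius $\ell$ provides a constant $C_1>0$ such that
\[
 r^2\ddt\io u\zeta\le C\io u\zeta+C_1\io\big(|\na H|^2+|\na W|^2\big)\zeta+\frac{Cr^2\ell^N}\eta .
\]
Thus $Y:=r^2\io(u+|\na H|^2)\zeta+C_1\io W^2\zeta$ satisfies
\[
 Y'+C_1\io|\na W|^2\zeta\le\frac C{r^2}Y+\frac{Cr^2\ell^N}\eta\qquad\text{on }(t_1,T).
\]
As $T-t_1\le2r^2$ and $r^4\le\delta^2$, Gronwall's lemma and \eqref{t1} yield
\[
 \sup_{(t_1,T)}Y+\int_{t_1}^T\io|\na W|^2\zeta\le\frac{C\delta^2\ell^N}\eta .
\]
Because $t_1<T-r^2$ and $\omega_r\le C\zeta$, it follows that $A(r)+E(r)\le C\eta^{-1-N/2}\delta^2$. For small $\eta$ this is at most $\delta$.
\end{proof}

Smallness at one scale is inherited by all finer scales. The reason is that $\na v$ can be estimated in $L^2$ by a norm of $u$ strictly weaker than that of $L^2$, which makes the recursion superlinear.

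\begin{lem}\label{lem:iteration}
For small $\eta$, if $r\in(0,\delta^2]$ and $A(r)+E(r)\le\delta$, then $A(2^{-j}r)\le\eta^{2d-3}$ for all integers $j\ge0$.
\end{lem}
\begin{proof}
We use the notation of Lemma \ref{lem:potential} and write $A_j,B_j,E_j$ for $A(r_j),B(r_j),E(r_j)$. We prove by induction that
\begin{equation}\label{ind}
 A_j\le\eta^{2d-3}\qquad\text{and}\qquad E_j\le\eta^{2d-1}.
\end{equation}
If $2^{-j}>\eta^d$, then $A_j+E_j\le2^{jN}\delta\le\eta^{2d}$, so \eqref{ind} holds. For small $\eta$ this covers $j=0$ and $j=1$.

Now let $j\ge2$ with $2^{-j}\le\eta^d$, and assume \eqref{ind} for all smaller indices. By \eqref{B} and $r^4\le\eta^{2d-1}$,
\begin{equation}\label{Bi}
 B_i\le C\eta^{2d-4}\qquad\text{for } 1\le i\le j-1 .
\end{equation}
With $t_0=T-r_1^2$, Lemma \ref{lem:duhamel}, \eqref{damp} and \eqref{heatu} show that
\begin{equation}\label{pw}
 u\le\frac C{\eta r^2}+C\,\cP_{t_0}(u|\na v|),\qquad|\na v|\le\frac Cr+C\,\cP_{t_0}u\qquad\text{in }\Om\times I_j .
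\end{equation}
By the Cauchy--Schwarz inequality, $[u|\na v|]_{1,i}\le r_i^{-3}(B_iE_i)^{1/2}$. The first part of \eqref{pw}, Lemma \ref{lem:potential} with $p=q=1$ and \eqref{Bi} therefore give
\begin{equation}\label{Aj}
 A_j\le\frac{C4^{-j}}\eta+C\sum_{i=1}^{j-1}4^{i-j}(B_iE_i)^{1/2}\le C\eta^{2d-\frac52}.
\end{equation}

Let $\vartheta:=\frac1{N+2}$ and $\frac1q:=\vartheta+\frac{1-\vartheta}2$, so that $0<\frac1q-\frac12<\frac1{N+2}$. We have $[u]_{1,i}=r_i^{-2}A_i$ and $[u]_{2,i}\le r_i^{-2}B_i^{1/2}$. H\"older's inequality thus gives $[u]_{q,i}\le r_i^{-2}A_i^\vartheta B_i^{(1-\vartheta)/2}$. Since $\omega_{r_j}=\omega_{r_{j-1}}^2$, the second part of \eqref{pw} and Lemma \ref{lem:potential} with $p=2$ yield
\begin{equation}\label{Ej}
 E_j^{1/2}\le C2^{-j}+CA_{j-1}^\vartheta B_{j-1}^{(1-\vartheta)/2}+C\sum_{i=1}^{j-2}2^{i-j}A_i\le C\eta^d .
\end{equation}
In the last step we used $2d-3\ge d$ and
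\[
 \vartheta(2d-3)+(1-\vartheta)(d-2)=d-2+\vartheta(d-1)=d.
\]
The constants in \eqref{Aj} and \eqref{Ej} do not depend on $j$, so \eqref{ind} follows for small $\eta$.
\end{proof}

At a point where $u$ attains a large maximum, $A$ cannot be small at all scales. This gives the desired estimate.

\begin{lem}\label{lem:max}
For small $\eta$, if $L:=\max_{\Ombar\times[0,T]}u$ is attained at time $T$, then
\[
 L\le\exp\exp\Big(\frac{C\ln^2\eta}\eta\Big).
\]
\end{lem}
\begin{proof}
Choose $x_0$ with $u(x_0,T)=L$, and take $r$ from Lemma \ref{lem:scale}. It suffices to show that $L\le r^{-2}$. Suppose that $L>r^{-2}$. Then $L\ge1/\eta$, and hence $2/L\le T_0$ for small $\eta$. From \eqref{Dv} with $t_0=t-1/L$ we infer that $|\na v|\le C\sqrt L$ in $\Om\times(T-1/L,T)$.

Let $\tau\in(0,1)$. Since $r\sqrt L>1$, there is $j\ge0$ such that $\rho:=2^{-j}r$ satisfies $\frac\tau2<\rho\sqrt L\le\tau$. For $\sigma\in(\rho^2/2,\rho^2)$, \eqref{Du} and \eqref{point} give
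\[
 L\le\big(e^{\sigma\Delta}u(T-\sigma)\big)(x_0)+C\sqrt\sigma\,L^{3/2}+\frac{a\sigma}\eta\le\frac C{\rho^N}\io u(T-\sigma)\,\omega_\rho+C_2\tau L,
\]
where $C$ and $C_2\ge1$ are independent of $\tau$. We fix $\tau:=1/(2C_2)$ and integrate over $\sigma$ to obtain $A(\rho)\ge cL\rho^2\ge c\tau^2/4$. On the other hand, $A(\rho)\le\eta^{2d-3}$ by Lemmata \ref{lem:forward} and \ref{lem:iteration}. For small $\eta$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:duhamel} we only need to bound $u$. Suppose that $u$ is unbounded in $\Om\times(0,\Tmax)$. For each $L>\nL\infty{u_0}+1$, let $T\in(T_0,\Tmax)$ be the first time at which $\nL\infty{u(T)}=L$, and let
\[
 \eta:=b\big(\ln\ln(L+e^e)\big)^{-\gamma}.
\]
Then $\eta\to0$ as $L\to\infty$, and \eqref{sublog} implies \eqref{damp} once $\eta<1$. Lemma \ref{lem:max} shows that
\[
 \ln\ln L\le C(\ln\ln L)^\gamma(\ln\ln\ln L)^2
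\]
for all large $L$, with $C$ independent of $L$. This is impossible because $\gamma<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proto}]
Take $S=\chi\,\mathrm{Id}$ and $g(v)=v$. Since $\kappa s-\mu s^2\le\frac{\kappa^2}{2\mu}-\frac\mu2s^2$, Theorem \ref{thm:main} applies. For $\mu\le\frac12$ the time $T_0$ can be chosen independently of $\mu$, and \eqref{damp} holds with $a=\kappa^2/4$ and $\eta=\min\{\mu/2,\eta_*\}$. For any $T'>0$, the maximum of $u$ over $\Ombar\times[0,T']$ is attained at some time $T$. We estimate it by \eqref{T0} if $T<T_0$ and by Lemma \ref{lem:max} otherwise.
\end{proof}

\section{Stabilization}\label{sec:stab}

We adapt the argument of \cite[Section 5]{LankeitWang}. Its basis is the following integrability property.

\begin{lem}\label{lem:integrable}
Under the assumptions of Theorem \ref{thm:stab},
\[
 \int_1^\infty\io\Big(u-\frac\kappa\mu\Big)^2+\int_1^\infty\io ug(v)<\infty .
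\]
\end{lem}
\begin{proof}
Testing the second equation with $1$ and with $v$ gives $\int_0^\infty\io ug(v)\le\io v_0$ and $\int_0^\infty\io|\na v|^2\le\frac12\io v_0^2$. By the strong maximum principle and Hopf's lemma, $u>0$ in $\Ombar\times(0,\infty)$. With $u_*:=\kappa/\mu$ we compute
\begin{align*}
 \ddt\io(u-u_*\ln u)+\mu\io(u-u_*)^2&=-u_*\io\frac{|\na u|^2}{u^2}+u_*\io\frac{\na u}u\cdot S\na v\\
 &\le\frac{u_*S_0(M)^2}4\io|\na v|^2 .
\end{align*}
Since $s\mapsto s-u_*\ln s$ is bounded from below, integration over $(1,\infty)$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By \eqref{bounded}, the functions $uS\na v$, $f(u)$ and $ug(v)$ are bounded. Hence $u$ and $v$ are uniformly H\"older continuous in $\Ombar\times[1,\infty)$ by \cite[Theorem 1.3]{PV}. The nonnegative functions $(u-\frac\kappa\mu)^2$ and $ug(v)$ are thus uniformly continuous there, and they are integrable by Lemma \ref{lem:integrable}. So both tend to zero uniformly as $t\to\infty$. It follows that $u\to\frac\kappa\mu$ and $g(v)\to0$ uniformly. As $g>0$ on $(0,M]$, also $v\to0$ uniformly.
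\end{proof}

\section{The planar case}\label{sec:2d}

In this section $N=2$ and \eqref{f2d} holds. We assume that for some $m>0$
\begin{equation}\label{m}
 \io u(t)\le m\qquad\text{for all } t\in(0,\Tmax).
\end{equation}
We fix $T\in[T_0,\Tmax)$ and a level $\lambda\ge\lambda_0:=3/T_0$. Constants may depend on $m$, $K$ and $T_0$ in addition to the quantities named in Section \ref{sec:local}, but \emph{not on $T$ or $\lambda$}. Our aim is to show that $u(T)\ge c\lambda$ on a set of measure $c/\lambda$ for all large $\lambda$ up to $\io u^2(T)$. By \eqref{m}, this is possible only for a bounded range of $\lambda$.

We put
\[
 I:=\Big(T-\frac1\lambda,T\Big),\qquad t_0:=T-\frac2\lambda,\qquad H(t):=e^{(t-t_0)\Delta}v(t_0),\qquad W:=H-v .
\]
Then $|W|\le M$, $W(t_0)=0$ and $\frac12\ddt\io W^2+\io|\na W|^2=\io Wug(v)\le C$. Together with \eqref{Gup} this shows that
\begin{equation}\label{HW}
 |\na H|\le C\sqrt\lambda\quad\text{in }\Om\times I,\qquad\int_I\io|\na W|^2\le\frac C\lambda .
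\end{equation}
Consequently, for measurable $\xi\colon\Om\times I\to[0,1]$,
\begin{equation}\label{xi}
 \sup_{t\in I}\io\xi^2(t)\le\frac m\lambda\qquad\text{implies}\qquad\int_I\io\xi^2|\na v|^2\le\frac C\lambda .
\end{equation}

The following inequality will be used twice.

\begin{lem}\label{lem:log}
For $h\ge1$ let $\psi_h:=\ln(1+\frac uh)$ and $w_h:=\frac u{h+u}$. If $\xi\in C^1(\Ombar;[0,1])$, then on $(0,\Tmax)$
\[
 \ddt\io\xi^2\psi_h\ge\frac12\io\xi^2|\na\psi_h|^2-5\io|\na\xi|^2-2S_0(M)^2\io\xi^2w_h^2|\na v|^2-Km .
\]
Moreover, each of $\psi_h$, $\psi_h^2$ and $w_h^2$ is bounded by $u/h$.
\end{lem}
\begin{proof}
Testing the first equation with $\xi^2/(h+u)$ gives
\[
 \ddt\io\xi^2\psi_h=\io\big(\na\psi_h-w_hS\na v\big)\cdot\big(\xi^2\na\psi_h-2\xi\na\xi\big)+\io\frac{\xi^2f(u)}{h+u}.
\]
By \eqref{f2d} and $h\ge1$, the last integrand is at least $-Ku$. Young's inequality now yields the differential inequality. The pointwise bounds follow from $\frac s{1+s}\le\ln(1+s)\le\min\{s,\sqrt s\}$ for $s\ge0$.
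\end{proof}

First, there is a time in $I$ at which $u$ is not concentrated far above the level $\lambda$.

\begin{lem}\label{lem:goodtime}
There is $t_1\in I$ such that
\[
 \io|\na\psi_\lambda(t_1)|^2+\io|\na W(t_1)|^2\le C\qquad\text{and}\qquad\io u^3(t_1)\le C\lambda^2 .
\]
\end{lem}
\begin{proof}
We integrate the inequality of Lemma \ref{lem:log} with $h=\lambda$ and $\xi\equiv1$ over $I$. Since $0\le\io\psi_\lambda\le m/\lambda$, and since \eqref{xi} applies to $w_\lambda$, we obtain $\int_I\io|\na\psi_\lambda|^2\le C/\lambda$. In view of \eqref{HW} and $|I|=1/\lambda$, some $t_1\in I$ satisfies the first assertion. As $\io\psi_\lambda^2\le m/\lambda\le m$, Lemma \ref{lem:trudinger} then gives
\[
 \lambda^{-3}\io u^3(t_1)=\io\big(e^{\psi_\lambda(t_1)}-1\big)^3\le C\io\psi_\lambda^2(t_1)\le\frac C\lambda.\qedhere
\]
\end{proof}

Second, if $u$ is small at this time, then it remains under control until $T$.

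\begin{lem}\label{lem:small2d}
There is a constant $\eps>0$ such that, with $t_1$ from Lemma \ref{lem:goodtime}, $\io u^2(t_1)\le\eps\lambda$ implies $\io u^2(T)\le\lambda/2$.
\end{lem}
\begin{proof}
Let $X(t):=\int_{t_1}^t\io u^2$ for $t\in[t_1,T]$. Testing the equation for $W$ with $-\Delta W$ gives $\ddt\io|\na W|^2+\io|\Delta W|^2\le C\io u^2$. By the Gagliardo--Nirenberg inequality and elliptic regularity,
\[
 \io|\na W|^4\le C\nL\infty W^2\|W\|_{W^{2,2}(\Om)}^2\le C\Big(1+\io|\Delta W|^2\Big).
\]
Hence, by Lemma \ref{lem:goodtime}, $\int_{t_1}^t\io|\na W|^4\le C(1+X(t))$.

Testing the first equation with $u$ and using \eqref{f2d} and \eqref{HW}, we find that
\[
 \ddt\io u^2+\io|\na u|^2\le C\lambda\io u^2+C\nL4u^2\nL4{\na W}^2 .
\]
Since $\nL4u^2\le C\nL2u\|u\|_{W^{1,2}(\Om)}$, this implies $\ddt\io u^2\le C\big(\lambda+\io|\na W|^4\big)\io u^2$. If $\io u^2(t_1)\le\eps\lambda$, we thus have
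\[
 X'(t)=\io u^2(t)\le\eps\lambda\,e^{C_3(1+X(t))}\qquad\text{on }[t_1,T]
\]
with a constant $C_3$ independent of $\eps$. Choose $\eps:=\frac12e^{-2C_3}$. As long as $X\le1$, we have $X'\le\lambda/2$ and therefore $X\le\frac12$. By continuity, $X\le\frac12$ on $[t_1,T]$, and so $X'(T)\le\lambda/2$.
\end{proof}

Third, if $u(t_1)$ is not small, then it is of order $\lambda$ on a set of measure $c/\lambda$, and this property survives until $T$. To see this we take a test function built from $u(t_1)$ itself.

\begin{lem}\label{lem:deposit}
There is a constant $\theta\in(0,1)$ such that
\[
 \big|\{x\in\Om: u(x,T)>\theta\lambda\}\big|\ge\frac\theta{m\lambda}\qquad\text{whenever}\qquad\max\Big\{\lambda_0,\frac1\theta\Big\}\le\lambda\le\io u^2(T).
\]
\end{lem}
\begin{proof}
Let $\lambda_0\le\lambda\le\io u^2(T)$. By Lemma \ref{lem:small2d}, $\io u^2(t_1)>\eps\lambda$. Let $D:=\{u(t_1)>\frac{\eps\lambda}{2m}\}$. Then $\int_{\Om\setminus D}u^2(t_1)\le\eps\lambda/2$, so that
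\[
 \frac{\eps\lambda}2\le\int_Du^2(t_1)\le|D|^{1/3}(C\lambda^2)^{2/3}
\]
by Lemma \ref{lem:goodtime}. This means that $|D|\ge c/\lambda$.

The time-independent function $\xi:=w_\lambda(t_1)=1-e^{-\psi_\lambda(t_1)}$ satisfies
\[
 0\le\xi\le1,\qquad\xi\ge c\ \text{ on } D,\qquad\io\xi^2\le\frac m\lambda,\qquad\io|\na\xi|^2\le C .
\]
Let $\theta\in(0,1)$ and suppose that $\theta\lambda\ge1$. We integrate the inequality of Lemma \ref{lem:log} with $h=\theta\lambda$ over $(t_1,T)$ and use \eqref{xi}. This gives
\[
 \io\xi^2\psi_{\theta\lambda}(T)\ge\int_D\xi^2\psi_{\theta\lambda}(t_1)-\frac C\lambda\ge\frac1\lambda\Big(c\ln\Big(1+\frac c\theta\Big)-C\Big),
\]
where $c$ and $C$ do not depend on $\theta$. We fix $\theta$ so small that the last bracket is at least $m+1$.

Outside $F:=\{u(T)>\theta\lambda\}$ we have $\psi_{\theta\lambda}(T)\le\ln2<1$. Therefore
\[
 \frac{m+1}\lambda\le\io\xi^2+\int_F\psi_{\theta\lambda}(T)\le\frac m\lambda+|F|^{1/2}\Big(\frac m{\theta\lambda}\Big)^{1/2},
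\]
which yields $|F|\ge\theta/(m\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
We first show that \eqref{m} implies boundedness of $u$. Let $\lambda_1:=\max\{\lambda_0,1/\theta\}$ and $T\in[T_0,\Tmax)$. If $\lambda_2:=\io u^2(T)$ exceeds $\lambda_1$, then Lemma \ref{lem:deposit} gives
\[
 m\ge\io u(T)=\theta\int_0^\infty\big|\{u(T)>\theta\lambda\}\big|\,d\lambda\ge\frac{\theta^2}m\ln\frac{\lambda_2}{\lambda_1}.
\]
In any case $\io u^2(T)\le\lambda_1e^{m^2/\theta^2}$. Together with \eqref{T0}, this bounds $u$ in $L^\infty((0,\Tmax);L^2(\Om))$.

From here on, constants may depend on the initial data. By \eqref{Dv} with $t_0=t-T_0$ and by \eqref{Gnorm},
\[
 \nL{12}{\na v(t)}\le C+C\int_0^{T_0}\sigma^{-11/12}d\sigma\le C\qquad\text{for } t\in[T_0,\Tmax),
\]
and for $t<T_0$ such a bound follows from \eqref{class}. Let $T'<\Tmax$ and $L:=\max_{\Ombar\times[0,T']}u$. On $(0,T')$ we have $\nL3{u\na v}\le\nL4u\nL{12}{\na v}\le C\sqrt L$. For $t\in[T_0,T']$ we apply \eqref{Du} with $t-t_0=\min\{T_0,\frac1{2K}\}$, and for $t<T_0$ we use \eqref{T0}. This results in
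\[
 L\le C+C\sqrt L\int_0^1\sigma^{-5/6}d\sigma+\frac L2 .
\]
So $L$ is bounded independently of $T'$. By Lemma \ref{lem:duhamel}, \eqref{m} thus implies $\Tmax=\infty$ and \eqref{bounded}.

By \eqref{f2d} we have $\io u(t)\le e^{Kt}\io u_0$. If $\Tmax$ were finite, \eqref{m} would therefore hold, which contradicts what we have just shown. Hence the solution is always global. Finally, the mass is constant if $f\equiv0$. If $f(s)=\kappa s-\mu s^\alpha$ with $\mu>0$ and $\alpha\in(1,2]$, then \eqref{f2d} holds, and $f(s)\le C-s$ shows that the mass is bounded.
\end{proof}

\end{document}
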